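\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\west}{\mathsf{W}}
\newcommand{\east}{\mathsf{E}}
\newcommand{\south}{\mathsf{S}}
\newcommand{\north}{\mathsf{N}}
\newcommand{\comma}{\mathsf{C}}

\begin{document}

\title{Anosov diffeomorphisms on open manifolds of finite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask whether a complete non-compact Riemannian manifold of finite
volume can carry an Anosov diffeomorphism which preserves the volume.
The answer is yes in dimension $2$ and in every dimension at least $4$,
and in the latter case the derivative can be bounded. The examples are
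toral automorphisms with an invariant set moved out to infinity. For
the two-torus we determine which invariant sets can be moved in this
way. For a minimal set this is possible exactly when its entropy is
positive.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Anosov flows do not need a compact phase space. The geodesic flow of a
finite area hyperbolic surface with cusps is uniformly hyperbolic for a
complete metric, preserves a finite volume, and is mixing. For
diffeomorphisms there is no classical example of this kind. The
familiar conservative examples live on compact manifolds, and by the
theorem of Franks and Newhouse~\cite{Fr,Ne} the only compact surface
among them is the torus.

On open manifolds hyperbolicity depends on the metric, and one requires
the metric to be complete. White~\cite{Wh} found a complete metric for
which a translation of the plane is Anosov. The planar theory was
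developed by Mendes~\cite{Me} and by Groisman and Nitecki~\cite{GN},
who obtained new Anosov structures from invariant open subsets of a
linear map. Li, Rojas and Roma\~na~\cite{LRR} determined which affine
maps of $\R^d$ are Anosov for some complete metric. These examples have
almost no recurrence. When periodic points are dense, the published
results point towards rigidity. Ben Ovadia and DeWitt~\cite{BD}
constructed Margulis measures on surfaces with uniform geometry, and
showed that the surface is closed if all unstable leaves have infinite
measure. Ures and Yu~\cite{UY} excluded open surfaces of finite
topological type, assuming that the invariant line fields are uniquely
integrable.

Uniform geometry forces an open manifold to have infinite volume, so it
rules out anything resembling a cusp. The conservative case of the
existence problem is therefore a separate question: \textit{Is there an
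Anosov diffeomorphism of a complete non-compact Riemannian manifold of
finite volume which preserves that volume?} To our knowledge no example
was known in any dimension.

We show that there are such diffeomorphisms. The idea comes from the
work of Misiurewicz and Roth~\cite{MR} on interval maps. They keep the
dynamics fixed and treat lengths as unknowns. Prescribing the slope
then becomes an eigenvector equation, and an eigenvector which is not
summable is still a good solution: it places the endpoints of the
interval at infinity. We do the same along the stable and unstable
lines of a toral automorphism. Here the failure of summability is
exactly what we want, because it makes the metric complete on the
complement of an invariant set $K$. The set $K$ has measure zero, so
the invariant probability measure survives its removal.

Section~\ref{sec:def} fixes the notation and Section~\ref{sec:main}
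states the results. In Sections~\ref{sec:series} and~\ref{sec:entropy}
we characterize the sets $K$ which can be removed from the two-torus,
and relate the possible rates of expansion to the entropy of $K$.
Sections~\ref{sec:set} through~\ref{sec:finish} construct an area
preserving example on a surface. Section~\ref{sec:bounded} gives
examples with bounded derivative in dimension at least $4$, and
Section~\ref{sec:angle} explains why our surface example cannot have
this extra property. We do not settle dimension $3$, and we claim no
bounds on the curvature.

\section{Definitions and Background}\label{sec:def}

Manifolds are connected and have no boundary. Metrics and
diffeomorphisms are of class $C^\infty$. A diffeomorphism $f$ of a
Riemannian manifold $M$ is \emph{Anosov with rate} $\mu>1$ if there is
a continuous invariant splitting $TM=E^u\oplus E^s$ such that
\[
\|Df\,v\|\geq\mu\|v\|\quad(v\in E^u),\qquad
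\|Df^{-1}v\|\geq\mu\|v\|\quad(v\in E^s).
\]
Recall that a metric is complete if and only if every curve which
eventually leaves each compact set has infinite length, and if and only
if the closed balls about some point are compact.

Throughout, $A$ is an automorphism of $\T^2$ with eigenvalues
$\lambda>1$ and $\lambda^{-1}$. We use linear local coordinates $(x,y)$
in which $DA=\operatorname{diag}(\lambda,\lambda^{-1})$ and $dx\,dy$ is
the Haar probability measure. Thus the unstable lines are
\emph{horizontal} and the stable lines are \emph{vertical}. We call
$dx^2+dy^2$ the \emph{flat} metric and write $|\cdot|$ for Lebesgue
measure on a segment. Unless stated otherwise, distances in $\T^2$ are
measured in the maximum norm of these coordinates. Rectangles have
horizontal and vertical sides.

Let $K$ be a closed set with $A(K)=K$ and $\emptyset\neq K\neq\T^2$,
and put $M=\T^2\setminus K$. By ergodicity $K$ has measure zero. The
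set $M$ is connected, because $A$ permutes its components and is
topologically mixing. It is not compact. Given a metric on $M$, we
write
\[
a=\|\partial_x\|,\qquad b=\|\partial_y\|.
\]
Periodic points are dense in $M$, so an Anosov splitting for $A|_M$ can
only be the horizontal and vertical one, and its rate is at most
$\lambda$. Hence $A|_M$ is Anosov with rate $\mu$ if and only if
\begin{equation}\label{eigen}
a\circ A\geq\gamma a\quad\text{and}\quad b\circ A^{-1}\geq\gamma b,
\qquad\text{where }\gamma=\mu/\lambda .
\end{equation}
The first inequality says that the image of a horizontal segment is at
least $\mu$ times as long as the segment. It replaces the eigenvector
equation $Tv=\mu v$ of~\cite{MR}, where $T$ is the transition matrix of
an interval map and $v$ lists the lengths of the basic intervals.

The simplest attempt shows what can go wrong. Take $K=\{0\}$, and cut a
short horizontal segment issuing from $0$ into the backward images of
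one fundamental domain. By~\eqref{eigen} their lengths decrease
geometrically. So the puncture is at finite distance, and the metric is
incomplete. To obtain a divergent series we need the number of pieces
to grow at least as fast as their lengths shrink.

To count these pieces, let $U\supset K$ be open and let $S$ be a
nondegenerate horizontal segment. Put
\[
S_n(U)=\{z\in S: A^jz\in U\text{ for }0\leq j<n\},\qquad n\geq0 .
\]
For a vertical segment we use the same notation with $A^{-j}$ in place
of $A^j$.

\section{Statement of Main Results}\label{sec:main}

The first two theorems answer the question from the introduction.

\begin{theorem}\label{thm:surface}
There are a hyperbolic automorphism $A$ of $\T^2$, a nonempty compact
totally disconnected invariant set $K$, and a complete metric on
$M=\T^2\setminus K$ with area form $dx\,dy$, for which $A|_M$ is Anosov
with rate $2$. In particular, a complete non-compact surface of area
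$1$ carries an area preserving Anosov diffeomorphism.
\end{theorem}

\begin{theorem}\label{thm:higher}
For every $d\geq4$ there are a complete non-compact $d$-dimensional
Riemannian manifold of volume $1$ and a volume preserving Anosov
diffeomorphism $f$ of it, such that $E^u\perp E^s$ and both $\|Df\|$
and $\|Df^{-1}\|$ are bounded.
\end{theorem}

In both theorems the map is the restriction of a hyperbolic toral
automorphism to an open set of full measure. It is therefore
topologically mixing, has dense periodic points and smooth invariant
foliations, and is Bernoulli with respect to the volume~\cite{Ka}.

The next two theorems describe which sets can be moved to infinity,
without regard to area. In them $A$ and $K$ are arbitrary, as in
Section~\ref{sec:def}.

\begin{theorem}\label{thm:criterion}
Fix $1<\mu<\lambda$ and put $\gamma=\mu/\lambda$. There is a complete
metric on $\T^2\setminus K$ for which $A$ is Anosov with rate $\mu$ if
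and only if
\begin{equation}\label{criterion}
\sum_{n=0}^\infty\gamma^{-n}|S_n(U)|=\infty
\end{equation}
for every open set $U\supset K$ and every nondegenerate horizontal or
vertical segment $S$ with an endpoint in $K$.
\end{theorem}

\begin{theorem}\label{thm:entropy}
If $A$ is Anosov with rate $\mu$ for a complete metric on
$\T^2\setminus K$, then $\log\mu\leq h_{top}(A|_K)$. If $K$ is minimal,
then every $\mu$ with $0<\log\mu<h_{top}(A|_K)$ is the rate for some
complete metric.
\end{theorem}

Finally, the additional properties in Theorem~\ref{thm:higher} cannot
be added to the first sentence of Theorem~\ref{thm:surface}.

\begin{theorem}\label{thm:angle}
Let $K\subset\T^2$ be nonempty, compact and totally disconnected. For
any complete metric on $\T^2\setminus K$ with area form $dx\,dy$, the
angle between $\partial_x$ and $\partial_y$ is not bounded away from
zero. If $K$ is invariant and $A$ is Anosov for this metric, then
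$\|DA\|$ is unbounded.
\end{theorem}

We begin with Theorem~\ref{thm:criterion}, which shows the mechanism in
its simplest form. Controlling the area is harder, and for that we will
build a particular set $K$.

\section{Unsummable Series}\label{sec:series}

\begin{lemma}\label{lem:necessary}
Condition~\eqref{criterion} in Theorem~\ref{thm:criterion} is
necessary.
\end{lemma}

\begin{proof}
Suppose that a metric satisfies~\eqref{eigen} and that the series
converges for some $U$ and some horizontal $S$; the vertical case is
symmetric. Write $S_n=S_n(U)$. Then $\bigcap S_n$ has measure zero and
contains $S\cap K$. Let $C$ be the maximum of $a$ on the compact set
$\T^2\setminus U$. If $z\in S_n\setminus S_{n+1}$, then $A^nz\notin U$,
so $a(z)\leq\gamma^{-n}a(A^nz)\leq C\gamma^{-n}$. Consequently
\[
\int_{S\setminus K}a\,dx\leq C\sum_{n=0}^\infty\gamma^{-n}|S_n|<\infty .
\]
The set $S\setminus K$ is nonempty, and each of its components has an
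endpoint in $K$. We have found a curve of finite length which runs into
$K$, so the metric is incomplete.
\end{proof}

For the converse we solve~\eqref{eigen} by a sum of truncated Green
functions, one for each of a sequence of shrinking neighborhoods of
$K$. Each term contributes a definite amount of length.

\begin{lemma}\label{lem:sufficient}
Condition~\eqref{criterion} in Theorem~\ref{thm:criterion} is
sufficient, and the metric may be taken of the form $a^2dx^2+b^2dy^2$.
\end{lemma}

\begin{proof}
Choose small numbers $r_k\downarrow0$ and numbers $c_k>0$ with
$\sum c_k=1-\gamma$. Let $\chi_k:\T^2\to[0,1]$ be smooth, equal to $1$
within distance $2r_k$ of $K$, and equal to $0$ beyond distance $3r_k$.
Put
\[
G_{k,N}=\sum_{n=1}^N\gamma^{-n}\prod_{j=0}^{n-1}\chi_k\circ A^j .
\]
Since $G_{k,N}=\gamma^{-1}\chi_k\cdot(1+G_{k,N-1}\circ A)$, we have
\begin{equation}\label{green}
G_{k,N}\circ A\geq\gamma G_{k,N}-1 .
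\end{equation}
For $p\in K$ and either sign, consider
\[
m^\pm_N(p)=\int_0^{r_k}\min_{|t|\leq r_k}
G_{k,N}\bigl(p+(\pm s,t)\bigr)\,ds .
\]
Let $U$ be the open $r_k$-neighborhood of $K$. If the first $n$ points
of the orbit of $p+(\pm s,0)$ lie in $U$, then $\chi_k=1$ at the first
$n$ points of the orbit of $p+(\pm s,t)$ for all $|t|\leq r_k$, because
$A$ contracts vertically. Thus~\eqref{criterion} gives
$m_N^\pm(p)\to\infty$ as $N\to\infty$. These functions are continuous
in $p$ and nondecreasing in $N$, so the divergence is uniform on $K$.
Choose $N_k$ with $c_km^\pm_{N_k}\geq1$ on $K$, and define
\[
a=1+\sum_kc_kG_{k,N_k}.
\]
The $k$th term vanishes where $\chi_k$ does, so the sum is locally
finite on $M=\T^2\setminus K$. By~\eqref{green},
$a\circ A\geq1+\gamma(a-1)-\sum c_k=\gamma a$. Define $b$ in the same
way, exchanging $x$ with $y$ and $A$ with $A^{-1}$. Then~\eqref{eigen}
holds.

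Consider a curve $c:[0,1)\to M$ of finite length for the metric
$a^2dx^2+b^2dy^2$. Since $a,b\geq1$, it converges to some $p\in\T^2$.
Suppose that $p\in K$. For large $k$, let $t_k$ be the last time at
which $c$ is on the boundary of the square of radius $r_k$ about $p$.
After that time $c$ stays in the square, while one of its coordinates
relative to $p$ passes from $\pm r_k$ to $0$. By the choice of $N_k$,
the length of $c|_{[t_k,1)}$ is at least $1$. But $t_k\to1$, because
$c$ does not pass through $p$. This contradicts the finiteness of the
length. Hence $p\in M$, and the metric is complete.
\end{proof}

\section{Rate and Entropy}\label{sec:entropy}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Write $h=h_{top}(A|_K)$. Suppose first that $e^h<\beta<\mu$. Decreasing
$\mu$ if necessary, we may assume that $\mu<\lambda$. Fix a small
$\eps>0$. An open $(N,\eps)$-Bowen ball is a rectangle of width
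$2\eps\lambda^{1-N}$. For large $N$ we can cover $K$ by at most
$\beta^N$ such balls, and we can also arrange that
$3\lambda\beta^N<\mu^N$. Let $U$ be the union of these balls.

A horizontal segment $S$ of length at most $\eps$ meets each ball in at
most one interval. The image of this interval under $A^N$ can be cut
into at most $3\lambda$ segments of length at most $\eps$. By induction
$S_{jN}(U)$ is covered by $(3\lambda\beta^N)^j$ intervals of length at
most $\eps\lambda^{-jN}$. So the series~\eqref{criterion} converges,
and by Lemma~\ref{lem:necessary} the rate $\mu$ is impossible.

Now let $K$ be minimal and let $1<\mu<\beta<e^h$. We
verify~\eqref{criterion} for a horizontal segment $S$ extending to the
right of a point $p\in K$; the other three directions are analogous.
Take $\delta$ so small that $U$ contains the $\delta$-neighborhood of
$K$ and that, for infinitely many $n$, there is an
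$(n,\delta)$-separated subset of $K$ with at least $\beta^n$ points.

Let $O$ be a nonempty relatively open subset of $K$ of diameter less
than $\delta/2$. By minimality, finitely many forward images of $O$
cover $K$. Pulling the separated sets back into $O$, we find $c>0$ such
that, for infinitely many $n$, the set $O$ contains at least $c\beta^n$
points which are $(n,\delta)$-separated. Vertical distances do not
grow, so the $x$-coordinates of these points differ pairwise by at
least $\delta\lambda^{-n}$.

In particular, there are $p_1,p_2\in K$ with $p_2=p_1+(s,t)$, where
$0<s<\delta/2$ and $|t|<\delta/2$. The orbit of $p$ comes arbitrarily
close to $p_1$ at arbitrarily large times. So we can find $n_0$ and a
relatively open neighborhood $O$ of $p_2$ as above such that, with
$p'=A^{n_0}p$,
\[
O\subset p'+(0,\delta/2)\times(-\delta/2,\delta/2),\qquad
p'+[0,\delta]\times\{0\}\subset A^{n_0}S .
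\]
Let $z=p'+(s',t')$ be one of our $c\beta^n$ points in $O$. If
$s'\leq s''<s'+\delta\lambda^{-n}/2$, then $p'+(s'',0)$ stays within
$\delta$ of the orbit of $z$ for $n$ forward steps, and within $\delta$
of the orbit of $p'$ for all backward steps. The intervals of $s''$
obtained from different points $z$ are disjoint. Therefore
\[
\gamma^{-n_0-n}|S_{n_0+n}(U)|\geq
\tfrac12c\,\delta\mu^{-n_0}(\beta/\mu)^n
\]
for infinitely many $n$, and the series diverges.
\end{proof}

\begin{remark}
This already gives a conservative example in dimension $4$. Minimal
sets $K$ of positive entropy exist, since $A$ has horseshoes and full
shifts contain such sets~\cite{HK,Gr}. Take $a,b$ from
Lemma~\ref{lem:sufficient}, and equip $(\T^2\setminus K)\times\T^2$
with the metric
\[
a^2dx^2+b^2dy^2+b^{-2}dx'^2+a^{-2}dy'^2 .
\]
It is complete, its volume is Haar measure, and by~\eqref{eigen} the
map $A\times A$ is Anosov for it.
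\end{remark}

\section{The Removed Set}\label{sec:set}

We turn to Theorem~\ref{thm:surface}. From now until the end of
Section~\ref{sec:bounded} we put $q=4^8$, $\mu=2$ and
$\gamma=2/\lambda$, with $A$ given by the following lemma.

\begin{lemma}\label{lem:horseshoe}
There are an automorphism $A$, an embedded closed square
$I\times J\subset\T^2$, disjoint closed intervals
$I_1,\dots,I_q\subset I$, and disjoint closed intervals
$J_1,\dots,J_q\subset J$, such that $A(I_i\times J)=I\times J_i$ for
each $i$.
\end{lemma}

\begin{proof}
Start with any hyperbolic automorphism with positive eigenvalues and a
small square $I\times J$ centered at $0$. The horizontal line through
$0$ is dense, so it contains $q$ disjoint segments $I\times\{y_i\}$
with $y_i$ in the middle third of $J$. Let $A$ be a high power of the
automorphism. Then $A(I\times J)$ is a long thin rectangle whose middle
line contains these segments. Let $J_i$ be the interval of length
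$|J|/\lambda$ centered at $y_i$. The preimages of the rectangles
$I\times J_i$ are disjoint and have the form $I_i\times J$. The $J_i$
are disjoint because $A$ is injective.
\end{proof}

Put $\rho=|I|=|J|$, and note that $\lambda>q$. We say that $z$
\emph{has the letter $i$ at time $n$} if $A^nz\in I_i\times J$. For a
word $u$ of length $n$, the points which spell $u$ at times
$0,\dots,n-1$ form a rectangle $I_u\times J$. Those which spell $u$ at
times $-n,\dots,-1$ form a rectangle $I\times J_u$. Both $I_u$ and
$J_u$ have length $\rho\lambda^{-n}$. As $v$ runs over the words of a
given length, the disjoint intervals $I_{uv}\subset I_u$ appear in the
same order as the intervals $I_v$, and the disjoint intervals
$J_{vu}\subset J_u$ appear in the same order as the intervals $J_v$.

We define sets $\W_k$ of words of length $\ell_k$, in the manner of the
block constructions of~\cite{HK,Gr}. Let $\W_0=\{1,\dots,q\}$ and
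$\ell_0=1$. Given $\W_k$, let $\west$ and $\east$ be the words
$u\in\W_k$ with the leftmost and the rightmost $I_u$. Among the
remaining words, let $\south$ and $\north$ be those with the lowest and
the highest $J_u$. Divide the rest of $\W_k$ into three sets $\W_k^+$,
$\W_k^-$, $\W_k^0$, the first two having $\lceil\#\W_k/4\rceil$
elements each. Choose $\comma\in\W_k^0$, and let $\W_{k+1}$ consist of
all words
\[
\comma\,u_1u_2\cdots u_{2^{k+3}-1},\qquad
u_i\in\W_k^0\setminus\{\comma\}.
\]
Thus $\ell_{k+1}=2^{k+3}\ell_k$. Only the words of $\W_k^0$ pass to the
next stage. The others will be used to surround them.

\begin{lemma}\label{lem:words}
For every $k\geq0$:
\begin{enumerate}[(i)]
\item\label{many} $\#\W_k\geq256^{\ell_k}$, and hence
  $\#\W_k^\pm\geq64^{\ell_k}$.
\item\label{aligned} An occurrence of a word of $\W_k$ in a
  concatenation of words of $\W_k$ is always one of the factors of the
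  concatenation.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $h_k=\ell_k^{-1}\log_4\#\W_k$, so that $h_k\leq8=h_0$. As long as
$\#\W_k\geq256$ we have $\#\W_k^0-1\geq\#\W_k/4$, and therefore
\[
h_{k+1}\geq(1-2^{-k-3})(h_k-\ell_k^{-1})\geq h_k-2^{-k}-8^{-k}.
\]
By induction $h_k\geq4$ for all $k$. This proves~\eqref{many}.

Statement~\eqref{aligned} is trivial for $k=0$. Assume it for $k$. A
word of $\W_{k+1}$ begins with $\comma$. In a concatenation of words of
$\W_{k+1}$, every occurrence of $\comma$ is one of the factors from
$\W_k$, and such a factor equals $\comma$ only at the beginning of a
factor from $\W_{k+1}$.
\end{proof}

Let $Y_k$ be the set of points which have letters at all times
$-\ell_k,\dots,\ell_k$, spelling a subword of some concatenation of
words of $\W_k$. These sets are nonempty, compact and decreasing. Define
\[
K=\bigcap_{k=0}^\infty Y_k,\qquad M=\T^2\setminus K .
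\]
A point belongs to $K$ exactly when, for every $k$, its whole itinerary
is a concatenation of words of $\W_k$. In that case it is also a
concatenation of words of $\W_k^0$. So $K$ is nonempty, compact and
invariant. It lies in a horseshoe, so it is totally disconnected. Every
compact subset of $M$ misses $Y_k$ for large $k$.

\section{Frames}\label{sec:frames}

A \emph{frame} is a set $R=\Delta'\setminus\operatorname{int}\Delta$,
where $\Delta\subset\operatorname{int}\Delta'$ are closed rectangles.
It is the union of two vertical strips, as tall as $\Delta'$, and two
horizontal strips, as wide as $\Delta'$. We denote the union of the
vertical strips by $V(R)$ and the union of the horizontal strips by
$H(R)$. A curve \emph{crosses} $R$ if it lies in $R$ and joins its two
boundary components.

The next lemma makes a frame expensive to cross without changing the
area form. The price is that $a$ becomes large, but this happens only
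in $V(R)$. Likewise $b$ becomes large only in $H(R)$.

\begin{lemma}\label{lem:frame}
Let $R$ be a frame whose four strips have thickness at least $w$, and
let $L\geq1$. There are a metric $g_R$ on $R$ and smooth functions
$\varphi_R,\psi_R:\T^2\to[0,1]$, supported in the interiors of $V(R)$
and $H(R)$ respectively, such that:
\begin{enumerate}[(i)]
\item $g_R$ has area form $dx\,dy$ and is the flat metric near
  $\partial R$.
\item For $g_R$ we have $a,b\leq L$. Moreover $\varphi_R=1$ wherever
  $a>1$, and $\psi_R=1$ wherever $b>1$.
\item Every curve crossing $R$ has $g_R$-length at least $Lw/9$.
\end{enumerate}
\end{lemma}

\begin{proof}
Enlarge $\Delta$ by $w/3$ on each side, and round off the corners to
obtain a convex set $D$ with smooth boundary. Do this so that the
boundary changes only within distance $w/6$ of the corners. Outside
$D$, the distance $t$ to $D$ in the flat metric is smooth, and
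$dt=\nu_1dx+\nu_2dy$ with $\nu_1^2+\nu_2^2=1$. Let
$\sigma:\R\to[1,L]$ be smooth, equal to $L$ on $[w/9,2w/9]$, and equal
to $1$ outside a compact subset of $(0,w/3)$. Put
\[
g_R=\sigma(t)^2(\nu_1dx+\nu_2dy)^2+\sigma(t)^{-2}(\nu_2dx-\nu_1dy)^2
\]
outside $D$, and let $g_R$ be flat on $D\cap R$. Then (i) is clear, and
(iii) follows from $g_R\geq\sigma(t)^2dt^2$.

We have $a^2=\sigma^2\nu_1^2+\sigma^{-2}\nu_2^2\leq L^2$. If $a>1$ at
some point, then $0<t<w/3$ and $\nu_1\neq0$ there. Such a point lies
between $w/6$ and $2w/3$ to the left or to the right of $\Delta$, and
at most $2w/3$ above or below it. So the closure of $\{a>1\}$ lies in
the interior of $V(R)$, and we can choose $\varphi_R$. The argument for
$b$ is the same.
\end{proof}

Inequality~\eqref{eigen} lets a large value of $a$ decay only by the
factor $\gamma$ at each step. Hence the forward images of $V(R)$ and
the backward images of $H(R)$ must also carry a modified metric. We
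have to keep all these images near $K$ and away from each other.

\section{No Collisions}\label{sec:collisions}

Fix an integer $m$ with $16^m\geq2\lambda^5$. In this section we work
at one stage $k$ and write
\[
\ell=\ell_k,\qquad F=A^\ell,\qquad\tau=m\ell .
\]
We say that $z$ has a word $u\in\W_k$ \emph{at position} $j$ if it
spells $u$ at times $j\ell,\dots,(j+1)\ell-1$. Then $Fz$ has $u$ at
position $j-1$. Let $Z$ be the set of points which have words of $\W_k$
at all positions $-3,\dots,2$. By
Lemma~\ref{lem:words}~\eqref{aligned} and the definition of $Y_k$,
\begin{equation}\label{tower}
Z,AZ,\dots,A^{\ell-1}Z\text{ are disjoint},\qquad
A^sZ\subset Y_k\text{ for }-\ell\leq s<2\ell .
\end{equation}

Let $u$ and $u'$ each be a concatenation of three words of $\W_k^0$,
and consider the rectangle $P=I_u\times J_{u'}\subset Z$. Different
pairs $(u,u')$ give disjoint rectangles. Take the four families of
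intervals
\[
\{I_{u\west v}\},\quad\{I_{u\east v}\},\quad
\{J_{v'\south u'}\},\quad\{J_{v'\north u'}\},
\]
where $v$ runs over the concatenations of $m$ words of $\W_k^+$, and
$v'$ over the concatenations of $m$ words of $\W_k^-$. The families
have the same number of members, at least $64^{m\ell}$. Number each of
them from the outside of $P$ inwards. The four intervals with number
$j$ are the cross-sections of the strips of a frame $R\subset P$. We
call it a \emph{basic frame}, and give it the \emph{phase}
$r(R)\in\{0,\dots,\ell-1\}$ congruent to $j$ modulo $\ell$.

The basic frames in $P$ are disjoint and nested. We call the open
rectangle inside the innermost one the \emph{core} of $P$. By the
choice of $\west,\east,\south,\north$, the core contains every point of
$P$ which has words of $\W_k^0$ at positions $-4$ and $3$. For a basic
frame $R$, all its points have words of $\W_k^0$ at positions
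$-3,\dots,2$, and in addition:
\begin{itemize}
\item points of $V(R)$ have $\west$ or $\east$ at position $3$, and
  words of $\W_k^+$ at positions $4,\dots,3+m$;
\item points of $H(R)$ have $\south$ or $\north$ at position $-4$, and
  words of $\W_k^-$ at positions $-4-m,\dots,-5$.
\end{itemize}

For each basic frame $R$, we call $\hat R=A^{r(R)}R$ a \emph{frame of
stage $k$}. The \emph{pieces of stage $k$} are these frames, together
with the sets
\[
A^tV(\hat R),\qquad A^{-t}H(\hat R),\qquad1\leq t\leq\tau .
\]

\begin{lemma}\label{lem:disjoint}
The pieces of stage $k$ are pairwise disjoint and lie in
$Y_k\setminus Y_{k+1}$.
\end{lemma}

\begin{proof}
Each piece is contained in $A^rX$, where $0\leq r<\ell$ and $X$ is one
of the sets
\begin{equation}\label{sets}
R,\qquad F^nV(R),\qquad F^{-n}H(R)\qquad(1\leq n\leq m)
\end{equation}
for the basic frame $R$ from which it comes. Different pieces
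correspond to different pairs $(r,X)$. All the sets~\eqref{sets} lie in
$Z$. By~\eqref{tower} the pieces lie in $Y_k$, and to prove that they
are disjoint it suffices to show that the sets~\eqref{sets} are.

At position $2$, the points of $F^nV(R)$ have a word of
$\{\west,\east\}\cup\W_k^+$, while the points of the other two kinds of
sets do not. At position $-3$, the points of $F^{-n}H(R)$ have a word
of $\{\south,\north\}\cup\W_k^-$, while the points of the other two
kinds of sets do not. So sets of different kinds are disjoint. If
$n<n'$, then at position $3-n$ the points of $F^nV(R)$ have $\west$ or
$\east$, and the points of $F^{n'}V(R')$ have a word of $\W_k^+$. In
the same way, position $-4+n$ separates $F^{-n}H(R)$ from
$F^{-n'}H(R')$. Sets of the same kind with the same $n$ are disjoint
because the basic frames are.

Finally, every point of a set~\eqref{sets} has a word of
$\W_k\setminus\W_k^0$ at one of the positions $-4,\dots,3$. So every
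point of a piece spells such a word somewhere between the times
$-5\ell$ and $4\ell$. Between the times $-8\ell$ and $8\ell$, a point
of $Y_{k+1}$ spells part of a concatenation of words of $\W_k^0$. By
Lemma~\ref{lem:words}~\eqref{aligned}, no point does both.
\end{proof}

The strips of a basic frame have thickness
$\rho\lambda^{-(m+4)\ell}$. We may therefore apply
Lemma~\ref{lem:frame} to each frame $\hat R$ of stage $k$ with
\[
w=\rho\lambda^{-(m+5)\ell},\qquad L=\gamma^{-\tau}.
\]
We fix the resulting $g_{\hat R}$, $\varphi_{\hat R}$ and
$\psi_{\hat R}$.

\begin{lemma}\label{lem:complete}
Let $g$ be a metric on $M$. Suppose that $g\geq\kappa_k^2\,g_{\hat R}$
on every frame $\hat R$ of stage $k$, where $\kappa_k>0$ and
$\kappa_k2^{\ell_k}\to\infty$. Then $g$ is complete.
\end{lemma}

\begin{proof}
Let $O_k$ be the union of the images of all cores of stage $k$ under
$A^r$, $0\leq r<\ell$. This is an open set, and it contains $K$ because
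the itinerary of a point of $K$ is a concatenation of words of
$\W_k^0$.

Fix $z_0\in M$ and take $k$ so large that $z_0\notin Y_k$. Consider a
curve from $z_0$ to the image under $A^r$ of the core of $P$. It starts
outside $A^rP$, so it contains an arc crossing $\hat R$ for every basic
frame $R\subset P$ of phase $r$. There are at least
$\lfloor64^{m\ell}/\ell\rfloor\geq32^{m\ell}$ such frames, and they are
disjoint. So the length of the curve is at least
\[
\kappa_k\,32^{m\ell}\,\frac{Lw}{9}
=\frac{\kappa_k\rho}{9}\left(\frac{16^m}{\lambda^5}\right)^{\ell}
\geq\frac{\rho}{9}\,\kappa_k2^{\ell_k}.
\]
It follows that each closed ball about $z_0$ is contained, for large
$k$, in the compact set $\T^2\setminus O_k\subset M$.
\end{proof}

\section{End of the Proof of Theorem~\ref{thm:surface}}\label{sec:finish}

\begin{proof}
For each stage $k$, each frame $\hat R$ of that stage, and
$1\leq t\leq\tau=m\ell_k$, define $g$ as follows:
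\begin{itemize}
\item on $\hat R$, put $g=g_{\hat R}$;
\item on $A^tV(\hat R)$, put $g=a^2dx^2+a^{-2}dy^2$, where
  $a(A^tz)=\gamma^{-(\tau-t)\varphi_{\hat R}(z)}$;
\item on $A^{-t}H(\hat R)$, put $g=b^{-2}dx^2+b^2dy^2$, where
  $b(A^{-t}z)=\gamma^{-(\tau-t)\psi_{\hat R}(z)}$.
\end{itemize}
On the rest of $M$ let $g$ be flat. By Lemma~\ref{lem:disjoint} the
pieces of all stages are disjoint and form a locally finite family in
$M$. Near the boundary of each piece $g$ is flat. So $g$ is a smooth
metric with area form $dx\,dy$, and in particular $ab\geq1$ everywhere.
It is complete by Lemma~\ref{lem:complete} with $\kappa_k=1$.

It remains to check~\eqref{eigen}. Suppose that $a(z)>1$. Then either
$z\in V(\hat R)$ with $\varphi_{\hat R}(z)=1$ and
$a(z)\leq\gamma^{-\tau}$, or $z\in A^tV(\hat R)$ with $1\leq t<\tau$.
In both cases $Az$ belongs to the next forward image of $V(\hat R)$,
and we can read off from the definition that
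\begin{equation}\label{forward}
a(z)>1\quad\Longrightarrow\quad
a(Az)\geq\gamma a(z)\ \text{ and }\ a(Az)\,b(Az)=1 .
\end{equation}
Symmetrically,
\begin{equation}\label{backward}
b(z)>1\quad\Longrightarrow\quad
b(A^{-1}z)\geq\gamma b(z)\ \text{ and }\ a(A^{-1}z)\,b(A^{-1}z)=1 .
\end{equation}
Now let $z\in M$ be arbitrary. We have $a(Az)\geq\gamma a(z)$
by~\eqref{forward} if $a(z)>1$, and trivially if $a(z)\leq1\leq a(Az)$.
In the remaining case $a(Az)<1$, so $b(Az)>1$.
Applying~\eqref{backward} at $Az$ we get
\[
a(z)=\frac1{b(z)}\leq\frac1{\gamma\,b(Az)}\leq\frac{a(Az)}{\gamma}.
\]
This proves the first inequality in~\eqref{eigen}, and the second is
symmetric.
\end{proof}

\section{Bounded Derivative}\label{sec:bounded}

We now prove Theorem~\ref{thm:higher}. We keep $A$, $K$ and the frames,
but change the metric. First we give up control of the area in exchange
for a bound on the derivative. Then we restore the volume by shrinking
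the fibers of a product.

\begin{lemma}\label{lem:bounded}
There is a complete metric $a^2dx^2+b^2dy^2$ on $M$ such that
\[
\gamma\leq\frac{a\circ A}{a}\leq\gamma^{-m},\qquad
\gamma\leq\frac{b\circ A^{-1}}{b}\leq\gamma^{-m}.
\]
\end{lemma}

\begin{proof}
At stage $k$, let $\Phi_k$ be the sum of the functions
$\varphi_{\hat R}$. Their supports are disjoint, so $0\leq\Phi_k\leq1$.
With $\ell=\ell_k$ and $\tau=m\ell$, put
\[
G_k=\sum_{t=-\ell}^{\tau}\omega(t)\,\Phi_k\circ A^{-t},\qquad
\omega(t)=\begin{cases}
\gamma^{-m(\ell+t)},&-\ell\leq t\leq0,\\
\gamma^{t-\tau},&0\leq t\leq\tau .
\end{cases}
\]
We have $\omega(-\ell)=\omega(\tau)=1$ and $\omega(0)=L$, and each
ratio $\omega(t+1)/\omega(t)$ equals $\gamma^{-m}$ or $\gamma$.
Shifting the index of summation gives
\[
\gamma G_k-1\leq G_k\circ A\leq\gamma^{-m}G_k+1 .
\]
The support of $G_k$ lies in $Y_k$: for $t\geq0$ use
Lemma~\ref{lem:disjoint}, and for $t<0$ use~\eqref{tower}. So
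\[
a=1+\sum_{k=0}^\infty2^{-k-2}G_k
\]
is smooth on $M$. Since the coefficients add up to $1/2$ and
$\gamma\leq1/2$, it satisfies the required inequalities. Define $b$ in
the same way, using the functions $\psi_{\hat R}$ and the map $A^{-1}$.
The corresponding supports lie in $Y_k$ for the same two reasons.

On a frame $\hat R$ of stage $k$, let $a_0,b_0$ be the lengths of
$\partial_x,\partial_y$ for $g_{\hat R}$. Where $a_0>1$ we have
$\Phi_k=1$, so $a\geq2^{-k-2}L\geq2^{-k-2}a_0$. Elsewhere
$a\geq1\geq a_0$. Likewise $b\geq2^{-k-2}b_0$. Since
$g_{\hat R}\leq2(a_0^2dx^2+b_0^2dy^2)$ and $\ell_k\geq8^k$, we may
apply Lemma~\ref{lem:complete} with $\kappa_k=2^{-k-3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
Let $B$ be a hyperbolic automorphism of $\T^{d-2}$, which exists
because $d-2\geq2$. Choose a translation invariant metric $g_0$ of
volume $1$ on $\T^{d-2}$ for which the stable and unstable subspaces of
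$B$ are orthogonal. Replacing $B$ by a power, we may assume that it is
Anosov for $g_0$ with rate $2\gamma^{-m-1}$. With $a,b$ from
Lemma~\ref{lem:bounded}, equip $M\times\T^{d-2}$ with the metric
\[
a^2dx^2+b^2dy^2+(ab)^{-2/(d-2)}g_0,
\]
and let $f=A\times B$.

The projection onto $M$ is proper and does not increase lengths, so
this metric is complete. Its volume form is Haar measure, which has
total mass $1$ and is preserved by $f$. The horizontal direction, the
vertical direction, and the stable and unstable subspaces of $B$ are
mutually orthogonal and invariant. By Lemma~\ref{lem:bounded}, the
horizontal direction is expanded by $f$, and the vertical direction by
$f^{-1}$, by factors between $2$ and $\lambda\gamma^{-m}$. The function
$(ab)^{-1/(d-2)}$ changes under $A$ by a factor between $\gamma^{m+1}$
and $\gamma^{-m-1}$. So on the fibers $f$ is hyperbolic with rate $2$,
and the derivatives of $f$ and $f^{-1}$ are bounded there as well.
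\end{proof}

\section{The Angle}\label{sec:angle}

In the corners of our frames the horizontal and vertical directions are
almost parallel. We finish by showing that something of this sort is
unavoidable.

\begin{proof}[Proof of Theorem~\ref{thm:angle}]
The sine of the angle between $\partial_x$ and $\partial_y$ equals
$1/(ab)$. Suppose that $ab<C^2$ everywhere for some constant $C>0$. A
complete manifold carries a smooth proper function $h\geq0$ whose
gradient has norm at most $1$; it is obtained by smoothing half the
distance to a point~\cite{GW}. Then $|h_x|\leq a$ and $|h_y|\leq b$, so
$|h_xh_y|<C^2$. Moreover $h$ tends to infinity at $K$.

Take $p\in K$ and coordinates centered at $p$. Since $K$ is totally
disconnected, $p$ has a small compact neighborhood $N$ with
$\partial N\cap K=\emptyset$ and $|x|+|y|\leq1$ on $N$. Given $s>0$,
choose a smooth function $\eta$ with $0\leq\eta'\leq1$, which is the
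identity on $(-\infty,s]$ and is constant on $[s+1,\infty)$. The
function $u=\eta\circ h$ is constant near $K$, so it extends smoothly
to $\T^2$. It satisfies $|u_xu_y|<C^2$ and $u(p)\geq s$.

Consider a point at which $u+C(|x|+|y|)$ attains its maximum on $N$,
and suppose it is an interior point. We cannot have $x=0$ there,
because the one-sided derivatives $C+u_x$ and $C-u_x$ cannot both be
nonpositive. Similarly $y\neq0$. But then $|u_x|=|u_y|=C$, which is
impossible. So the maximum is attained on $\partial N$, and
\[
s\leq u(p)\leq\max_{\partial N}h+C .
\]
For large $s$ this is a contradiction.

Thus there are points with unit vectors $e^u$ horizontal and $e^s$
vertical for which $\|e^u-e^s\|$ is arbitrarily small. If $A$ is Anosov
with rate $\mu$, then $\|DA(e^u-e^s)\|\geq\mu-\mu^{-1}$. Hence $\|DA\|$
is unbounded.
\end{proof}

\end{document}
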